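\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\Mon}{\mathfrak C}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\qftp}{\operatorname{qftp}}

\title{A short proof that hereditary NIP classes are monadically NIP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Braunfeld and Laskowski that NIP and stability coincide with their monadic versions in hereditary classes of relational structures. It uses neither existentially closed models nor any earlier characterization of monadic NIP. Along the way, we show that an existential formula witnesses the failure of monadic NIP in any theory, universal or not. Their factorial lower bound on growth rates follows by counting.
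\end{abstract}

\maketitle

\section{Introduction}

One way to measure the complexity of a class of structures is to ask which bipartite graphs its formulas can encode. The class is NIP if no formula encodes all of them, and stable if no formula encodes all half-graphs. The monadic versions of these properties, which go back to Baldwin and Shelah \cite{BS,Hanf}, ask for the same after the elements have been colored arbitrarily. For complete theories this is a much stronger demand: algebraically closed fields are stable, but not even monadically NIP. Braunfeld and Laskowski \cite{BL} discovered that the difference vanishes for classes closed under substructures. The purpose of this note is to give a short proof of their theorem.

\begin{theorem}[Theorems \ref{t:collapse} and \ref{t:monotone}]\label{t:main}
For a hereditary class $\CC$ of relational structures and $\PP\in\{\text{NIP},\text{stable}\}$, these conditions are equivalent.
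\begin{enumerate}
\item $\Th(\CC)_\forall$ is monadically $\PP$.
\item $\Th(\CC)$ is monadically $\PP$.
\item $\Th(\CC)_\forall$ is $\PP$.
\item $\Th(\CC)$ is $\PP$.
\end{enumerate}
For monotone $\CC$, the theory $\Th(\CC)$ is NIP exactly when it is monadically stable.
\end{theorem}

As in \cite{BL}, the main task is to witness the failure of monadic NIP by an existential formula. There this is done for universal theories. Our argument finds the witness without changing the complete theory.

\begin{theorem}[Theorem \ref{t:pre}]\label{t:intropre}
An arbitrary theory $T$ is monadically NIP if and only if it does not admit pre-coding by an existential formula. For universal $T$, this is also equivalent to the $e$-f.s.\ dichotomy.
\end{theorem}

The plan is to divide a model into two independent halves, placing one point at a time. In the absence of an existential witness, any point can be added to one side of an independent pair. However, the new pair is independent only as far as existential formulas can tell, so the step cannot be repeated. In \cite{BL} this is overcome by rebuilding part of the theory of \cite{BL21} for existentially closed models, transferring indiscernibles and types between those and saturated models, and then appealing to the main theorem of \cite{BL21}.

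Our observation (Lemma \ref{l:absorb}) is that the step need not be repeated on the same pair. We may replace the new pair by a fully independent one, and copy the points still to be placed along with it. The copy has the right quantifier-free type, and quantifier-free independence is all that is needed in the end. Theorem \ref{t:main} then requires only compactness, Ramsey's theorem, and the classical reduction of the independence property to one variable.

The remaining theorem of \cite{BL} also becomes easy. Here $f_\CC(r)$ is the number of $r$-element members of $\CC$ up to isomorphism.

\begin{theorem}[Theorem \ref{t:growth}]\label{t:introgrowth}
If $\CC$ is a hereditary class of relational structures and $\Th(\CC)$ is not monadically NIP, then $f_\CC(r)=\Omega(\lfloor r/k\rfloor!)$ for some $k$.
\end{theorem}

Section \ref{s:prelim} fixes terminology. Section \ref{s:grids} produces the existential witness, and Section \ref{s:collapse} deduces Theorem \ref{t:main}. Sections \ref{s:pre} and \ref{s:growth}, which are not needed for Theorem \ref{t:main}, prove Theorems \ref{t:intropre} and \ref{t:introgrowth}.

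\subsection{Earlier work}
We prove everything that we take from the literature on monadic NIP, but many of the ideas are not new. Lemma \ref{l:point} is a form of Shelah's dichotomy for finite satisfiability \cite{Hanf}, \cite[Proposition 3.11]{BL21}, with a direct construction of the configuration. Completing an existential type to a finitely satisfiable one also occurs in \cite[Section 3.1]{BL}; what is new in Lemma \ref{l:absorb} is the induction built on it. Lemma \ref{l:count} is a composition argument in the style of Feferman and Vaught \cite{FV}, close to \cite{Blu} and \cite[Lemmas 4.6 and 4.7]{BL21}. The formula and the index shift in Lemma \ref{l:encode} come from \cite[Section 4]{BL}, though we do not need the minimization that makes the tuples disjoint there. Our treatment of stable and of monotone classes streamlines that of \cite{BL}, which extends results on graphs from \cite{NORPS} and \cite{AA}.

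For graphs, Dreier, M\"ahlmann and Toru\'nczyk \cite{DMT} give a combinatorial route to the NIP case, through a finer classification by forbidden induced subgraphs. Przybyszewski and Toru\'nczyk \cite{PT} characterize monadic stability in finite relational languages combinatorially.

\section{Preliminaries}\label{s:prelim}

We write $[n]=\{1,\dots,n\}$, and $AB$ for $A\cup B$. Formulas have no hidden parameters unless stated. Languages may be infinite, and may contain function symbols unless called relational.

\subsection{Dividing lines}
A formula $\theta(\bar u;\bar v)$ \emph{encodes} $E\subseteq[n]^2$ in a structure $N$ if there are tuples $\bar u_s,\bar v_t$ in $N$ with $N\models\theta(\bar u_s;\bar v_t)\iff(s,t)\in E$. It has \emph{IP} in $N$ if it encodes every such $E$, and the \emph{order property} if it encodes every half-graph $\{(s,t)\in[n]^2:s<t\}$. A theory, complete or not, is \emph{NIP} (\emph{stable}) if no formula has IP (the order property) in any of its models. It is \emph{monadically} so if the same holds in all expansions of its models by unary predicates.

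\begin{fact}\label{f:classical}
Let $N$ be a structure.
\begin{enumerate}
\item If some formula has IP in $N$, then so does a formula $\phi(x;\bar y)$ with $x$ a single variable.
\item The formulas $\phi(\bar x;\bar y)$ without the order property in $N$ are closed under Boolean combinations.
\end{enumerate}
\end{fact}

The first part is due to Shelah; see \cite[Proposition 2.11]{Guide}. The second follows from Ramsey's theorem for disjunctions, and by reversing and shifting the indices for negations.

A class $\CC$ of relational structures is \emph{hereditary} if it is closed under substructures, and \emph{monotone} if it is also closed under deleting tuples from relations. The set of sentences true throughout $\CC$ is $\Th(\CC)$, and $\Th(\CC)_\forall$ consists of the universal ones.

\begin{lemma}\label{l:age}
Let $\CC$ be hereditary and $N\models\Th(\CC)_\forall$.
\begin{enumerate}
\item In any finite sublanguage, each finite substructure of $N$ is isomorphic to a member of $\CC$.
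\item If a single formula encodes every $E$ (every half-graph) in some member of $\CC$, then $\Th(\CC)$ is not NIP (not stable).
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) failed, a universal sentence of $\Th(\CC)$ would forbid the substructure. Part (2) is compactness, since any finitely many of the graphs are induced subgraphs of a single one.
\end{proof}

\subsection{Independent pairs and grids}

\begin{definition}
Let $M\subseteq N$ be structures and $A,B\subseteq N$. The pair $(A,B)$ is \emph{independent} over $M$ if, whenever $N\models\phi(\bar a,\bar b)$ with $\bar a$ from $MA$ and $\bar b$ from $B$, there is $\bar m$ from $M$ with $N\models\phi(\bar a,\bar m)$. Requiring this only for existential or for quantifier-free $\phi$ defines \emph{$\exists$-independent} and \emph{qf-independent} pairs.

The pair $(A,B)$ \emph{absorbs} $C\subseteq N$ if there is a partition $C=C_1\sqcup C_2$ such that $(AC_1,BC_2)$ is qf-independent over $M$.
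\end{definition}

Thus independence says that the type of $B$ over $MA$ is finitely satisfiable in $M$. Recall that any partial type over $MA$ that is finitely satisfiable in $M$ extends to a complete one with the same property. This follows from Zorn's lemma, since for each formula one can add either it or its negation.

\begin{definition}
A \emph{grid} for $\phi(\bar x,\bar y,z)$ consists of tuples $\bar a_i,\bar b_j$ and single elements $c_{ij}$, with $i$ and $j$ in some linear order, such that
\[
\phi(\bar a_i,\bar b_j,c_{ij}),\qquad
\neg\phi(\bar a_{i'},\bar b_j,c_{ij})\ \text{ for }i'>i,\qquad
\neg\phi(\bar a_i,\bar b_{j'},c_{ij})\ \text{ for }j'>j.
\]
We say that $\phi$ \emph{has grids} in $N$ if $N$ contains a grid for $\phi$ indexed by $[n]$, for every $n$. This depends only on $\Th(N)$.
\end{definition}

\section{Grids defined by existential formulas}\label{s:grids}

\subsection{Absorbing points}
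In this subsection, $\Mon$ is a monster model in which no existential formula has grids. All sets are small subsets of $\Mon$, and independence is over a fixed small $M\prec\Mon$.

\begin{lemma}\label{l:point}
If $(A,B)$ is independent and $c\in\Mon$, then $(Ac,B)$ or $(A,Bc)$ is $\exists$-independent.
\end{lemma}

\begin{proof}
Suppose neither is. Conjoining the formulas that witness the two failures, we get an existential $\phi$ and tuples $\bar a$ from $MA$ and $\bar b$ from $B$ such that $\phi(\bar a,\bar b,c)$ holds, while
\[
\neg\phi(\bar a,\bar m,c)\quad\text{and}\quad\neg\phi(\bar a,\bar m,m')\qquad\text{for all $\bar m,m'$ from $M$.}
\]
Fix $n$. We build a grid for $\phi$ indexed by $[n]$, which is a contradiction.

First choose $\bar b_n,\bar b_{n-1},\dots,\bar b_1$ from $M$, in this order. At stage $j$, the formula
\begin{equation}\label{e:col}
\exists z\Big(\phi(\bar a,\bar y,z)\wedge\bigwedge_{j'>j}\neg\phi(\bar a,\bar b_{j'},z)\Big)
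\end{equation}
holds of $\bar b$, with witness $c$. By independence it holds of some $\bar b_j$ from $M$. Let $c_j\in\Mon$ be a witness for $\bar b_j$.

Next choose $\bar a_i,c_{i1},\dots,c_{in}$ from $M$, for $i=1,\dots,n$ in turn. At stage $i$, the formula
\begin{equation}\label{e:row}
\bigwedge_j\Big(\phi(\bar x,\bar b_j,z_j)\wedge\bigwedge_{j'>j}\neg\phi(\bar x,\bar b_{j'},z_j)\wedge\bigwedge_{h<i}\neg\phi(\bar x,\bar b_j,c_{hj})\Big)
\end{equation}
has parameters in $M$ and holds of $(\bar a,c_1,\dots,c_n)$. Since $M\prec\Mon$, it has a solution $(\bar a_i,c_{i1},\dots,c_{in})$ in $M$. The three kinds of conjuncts in \eqref{e:row} give the three conditions on a grid.
\end{proof}

\begin{lemma}\label{l:absorb}
Every independent pair $(A,B)$ absorbs every set $C$.
\end{lemma}

\begin{proof}
For finite $C$ we use induction on $|C|$, for all independent pairs at once. The empty set is trivial, so let $C=\{c\}\sqcup D$. By Lemma \ref{l:point}, adding $c$ to one side of $(A,B)$ gives an $\exists$-independent pair $(A_1,B_1)$. It suffices to show that this pair absorbs $D$.

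The existential type of $B_1$ over $MA_1$ is finitely satisfiable in $M$. Extend it to a complete type over $MA_1$ that is finitely satisfiable in $M$, and let $B_1'$ be a realization. Then $(A_1,B_1')$ is independent. For each $\delta(\bar y,\bar w)\in\qftp(B_1D/MA_1)$, with $\bar w$ the variables for $D$, the formula $\exists\bar w\,\delta$ holds of $B_1$ and hence of $B_1'$. So by saturation there is $D'$ with
\[
\qftp(B_1'D'/MA_1)=\qftp(B_1D/MA_1).
\]
By induction, $(A_1,B_1')$ absorbs $D'$. This is a property of the displayed quantifier-free type, so $(A_1,B_1)$ absorbs $D$.

Now let $C$ be arbitrary. For each finite $C_0\subseteq C$, the partitions of $C$ whose restriction to $C_0$ witnesses absorption form a nonempty closed subset of $2^C$. These sets shrink as $C_0$ grows, so by compactness they have a common member. Since each formula involves finitely many elements, this partition works for $C$.
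\end{proof}

\subsection{Counting types}
We now show that a theory in which absorption always succeeds is monadically NIP. Given $A,B\subseteq N$, the \emph{matrix} of a formula $\phi(\bar x;\bar y)$ has rows indexed by $\bar a\in A^{|\bar x|}$, columns indexed by $\bar b\in B^{|\bar y|}$, and the truth values of $\phi(\bar a;\bar b)$ as entries.

\begin{lemma}\label{l:count}
Suppose $N=A\cup B$, where $(A,B)$ is qf-independent over an infinite $M\subseteq N$. Let $\lambda>|M|$ be a strong limit cardinal. Then in any unary expansion of $N$, the matrix of every formula has fewer than $\lambda$ distinct rows and fewer than $\lambda$ distinct columns.
\end{lemma}

\begin{proof}
A matrix with $\mu$ distinct rows has at most $2^\mu$ distinct columns, and vice versa, so it is enough to bound either number. We use induction on formulas, for all partitions of the variables. As $U(t)$ is equivalent to $\exists z(z=t\wedge U(z))$, we may assume that the new predicates are applied only to variables. The claim is clear for such atomic formulas.

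Let $\phi$ be atomic in the language of $N$. If $\phi(\bar a;\bar b)\wedge\neg\phi(\bar a';\bar b)$ holds for some column $\bar b$, then it holds with a tuple from $M$ in place of $\bar b$. So the row of $\bar a$ is determined by $\{\bar m\in M^{|\bar y|}:\phi(\bar a;\bar m)\}$, and there are at most $2^{|M|}$ distinct rows.

Boolean combinations are immediate. Finally, $\exists z\,\phi$ is the disjunction of $(\exists z\in A)\phi$ and $(\exists z\in B)\phi$. For the first, the column of $\bar b$ is determined by its column for $\phi(\bar xz;\bar y)$. For the second, the row of $\bar a$ is determined by its row for $\phi(\bar x;\bar yz)$.
\end{proof}

\begin{proposition}\label{p:fail}
If $T$ is not monadically NIP, then there are models $M\prec N$ of $T$ and a pair $(A,B)$ in $N$ that is independent over $M$ but does not absorb $N$.
\end{proposition}

\begin{proof}
By Fact \ref{f:classical} and compactness, some model $N_0\models T$ has an expansion by finitely many unary predicates, a formula $\phi(x;\bar y)$ of this expansion, an infinite sequence of tuples $\bar e_i$, and a function $f$ such that, for all $i<j$ and all $k$,
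\begin{equation}\label{e:pair}
\phi(f(\bar e_i,\bar e_j);\bar e_k)\iff k\in\{i,j\}.
\end{equation}
Add the unary predicates, $f$, and Skolem functions to the language. Let $\lambda$ be a strong limit cardinal larger than the number of formulas. By Ramsey's theorem and compactness, an elementary extension contains an indiscernible sequence of order type $\omega+\lambda+\lambda$ that satisfies \eqref{e:pair}. Write it as
\[
(\bar m_i:i<\omega)\ \text{ followed by }\ (\bar b_i:i<\lambda)\ \text{ followed by }\ (\bar a_i:i<\lambda).
\]
Let $N$ be the Skolem hull of the whole sequence and $M$ that of the $\bar m_i$, so that $M\prec N$ and $|M|<\lambda$. Let $A$ and $B$ consist of the entries of the $\bar a_i$ and of the $\bar b_i$, respectively. The pair $(A,B)$ is independent over $M$: in any formula, the $\bar b_i$ that occur can be replaced by $\bar m_i$ lying beyond those used to define the parameters from $M$.

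Suppose that, in the language of $T$, this pair absorbs $N$. Then $N=A'\cup B'$ for a qf-independent pair with $A'\supseteq A$ and $B'\supseteq B$. The elements $c_i=f(\bar b_i,\bar a_i)$ of $N$ satisfy
\[
\phi(c_i;\bar b_j)\iff i=j\iff\phi(c_i;\bar a_j).
\]
If $\lambda$ of them lie in $A'$, then the matrix of $\phi$ for $(A',B')$ has $\lambda$ distinct rows. Otherwise $\lambda$ of them lie in $B'$, and the matrix of $\phi$ with the roles of $x$ and $\bar y$ exchanged has $\lambda$ distinct columns. Both cases contradict Lemma \ref{l:count}.
\end{proof}

\begin{theorem}\label{t:grids}
If $T$ is not monadically NIP, then some existential formula has grids in some model of $T$.
\end{theorem}

\begin{proof}
Take $M\prec N$ and $(A,B)$ from Proposition \ref{p:fail}, and a monster model $\Mon\succ N$. The conclusion of Lemma \ref{l:absorb} fails for $C=N$, so some existential formula has grids in $\Mon$.
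\end{proof}

\section{The collapse in hereditary classes}\label{s:collapse}

\subsection{From grids to graphs}
To encode a graph, we keep the parts of a grid that correspond to its edges and delete the rest.

\begin{lemma}\label{l:encode}
Suppose an existential formula $\phi(\bar x,\bar y,z)$ has grids in a relational structure $N$. Then each $E\subseteq[n]^2$ is encoded in some finite substructure of $N$ by
\[
\theta(\bar x\bar x';\bar y\bar y'):=\exists z\big(\phi(\bar x,\bar y,z)\wedge\neg\phi(\bar x',\bar y,z)\wedge\neg\phi(\bar x,\bar y',z)\big).
\]
\end{lemma}

\begin{proof}
Write $\phi=\exists w_1\dots w_m\,\delta$ with $\delta$ quantifier-free. We may assume that the language is finite. We may then pass to an elementary extension, as this creates no new finite substructures up to isomorphism.

In each grid, extend $c_{ij}$ by witnesses for $w_1,\dots,w_m$ to a tuple $\bar c_{ij}$ with $\delta(\bar a_i,\bar b_j,\bar c_{ij})$. Call $i$ the \emph{row index} of $\bar a_i$ and $\bar c_{ij}$, and $j$ the \emph{column index} of $\bar b_j$ and $\bar c_{ij}$. By the product Ramsey theorem \cite[\S5.1]{GRS} and compactness, we obtain such a grid, indexed by $\omega$, that is indiscernible in the following sense. The truth of a formula in entries of the $\bar a_i,\bar b_j,\bar c_{ij}$ is unchanged when the row indices that occur, or the column indices that occur, are moved by an order-preserving map.

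Let $P_1,\dots,P_n$ be disjoint intervals of $\omega$, each of size $m+2$. Let $N_E$ be the substructure formed by the entries of the tuples
\begin{equation}\label{e:list}
\bar a_i,\ \bar b_i\quad\Big(i\in\bigcup_s P_s\Big),\qquad\qquad
\bar c_{ij}\quad\Big((i,j)\in\bigcup_{(s,t)\in E}P_s\times P_t\Big).
\end{equation}
Fix $s,t\in[n]$, and put $i=\min P_s$ and $j=\min P_t$. We claim that
\[
N_E\models\theta(\bar a_i\bar a_{i+1};\bar b_j\bar b_{j+1})\iff(s,t)\in E.
\]

If $(s,t)\in E$, take $z=c_{ij}$. The positive conjunct holds because $\bar c_{ij}$ lies in $N_E$. The negative conjuncts are universal, so they pass from $N$ to $N_E$.

Now let $(s,t)\notin E$, and suppose $\delta(\bar a_i,\bar b_j,e_0,e_1,\dots,e_m)$ holds with all $e_k\in N_E$. Represent each $e_k$ as an entry of one tuple from \eqref{e:list}. The tuple chosen for $e_0$ cannot have both a row index in $P_s$ and a column index in $P_t$. By symmetry, assume it has no row index in $P_s$.

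At most $m+1$ members of $P_s$ then occur as row indices in this instance of $\delta$, and the least is $i$. Replace them, in order, by $i+1,i+2,\dots$, and leave all other indices alone. The new indices still lie in $P_s$. So the move preserves order, and the new entries belong to $N_E$. It fixes $e_0$ and $\bar b_j$ and sends $\bar a_i$ to $\bar a_{i+1}$. By indiscernibility, $N_E\models\phi(\bar a_{i+1},\bar b_j,e_0)$. Hence no $e_0$ witnesses $\theta$.
\end{proof}

\begin{corollary}\label{c:nogrids}
If any formula $\phi$ has grids in a structure $N$, then $\Th(N)$ is not monadically NIP.
\end{corollary}

\begin{proof}
Apply Lemma \ref{l:encode} to the structure on $N$ whose only relation is the one defined by $\phi$. Relativize the quantifier $\exists z$ of $\theta$ to a new unary predicate $U$. The resulting formula encodes each $E$ in some expansion $(N,U)$. By compactness, it has IP in a unary expansion of a model of $\Th(N)$.
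\end{proof}

\subsection{Stability}

\begin{lemma}\label{l:atomic}
Suppose no formula has grids in $N$. If some formula has the order property in $N$, then some atomic formula does.
\end{lemma}

\begin{proof}
We may assume that $N$ is $\aleph_1$-saturated. Take a shortest formula, written with $\neg,\vee,\exists$, that has the order property under some partition of its variables. If it is not atomic, then by Fact \ref{f:classical} it has the form $\exists z\,\phi(\bar x,\bar y,z)$. Choose $\bar a_i,\bar b_j$ for $i,j\in\omega$ such that $\exists z\,\phi(\bar a_i,\bar b_j,z)$ holds exactly when $i<j$, and choose witnesses $c_{ij}$ for $i<j$. By Ramsey's theorem, we may assume that each of
\[
\phi(\bar a_i,\bar b_k,c_{ij})\qquad\text{and}\qquad\phi(\bar a_i,\bar b_k,c_{jk})
\]
has a constant truth value over all $i<j<k$.

If the first is true, then $\phi(\bar a_i,\bar b_k,c_{i,i+1})\iff i<k$, so $\phi(\bar xz;\bar y)$ has the order property. If the second is true, then $\phi(\bar a_i,\bar b_k,c_{k-1,k})\iff i<k$ for $k\ge1$, so $\phi(\bar x;\bar yz)$ has the order property. Either case contradicts minimality. If both are false, then for every $n$ the rows $n,n-1,\dots,1$ and the columns $n+1,\dots,2n$ form a grid for $\phi$, contrary to hypothesis.
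\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{t:collapse}
Conditions {\rm(1)--(4)} of Theorem \ref{t:main} are equivalent, both for NIP and for stability.
\end{theorem}

\begin{proof}
Since $\Th(\CC)_\forall\subseteq\Th(\CC)$, condition (1) implies (2) and (3), and each of these implies (4). We prove that (4) implies (1).

Suppose $\Th(\CC)_\forall$ is not monadically NIP. By Theorem \ref{t:grids}, an existential formula has grids in one of its models. By Lemmas \ref{l:encode} and \ref{l:age}, $\Th(\CC)$ is not NIP. This settles the NIP case.

For stability, it suffices by Lemma \ref{l:age} to prove the following, as stable theories are NIP.
\begin{itemize}
\item[$(*)$] If $\Th(\CC)$ is NIP and $\Th(\CC)_\forall$ is not monadically stable, then one atomic formula encodes every half-graph in some member of $\CC$.
\end{itemize}
Let $N^+$ be an unstable unary expansion of some $N\models\Th(\CC)_\forall$. By the NIP case, $\Th(N^+)$ is monadically NIP. By Corollary \ref{c:nogrids} and Lemma \ref{l:atomic}, some atomic formula has the order property in $N^+$. It is not of the form $U(x)$, so it belongs to the language of $\CC$. Now Lemma \ref{l:age}(1) gives $(*)$.
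\end{proof}

\begin{theorem}\label{t:monotone}
For a monotone class $\CC$, the theory $\Th(\CC)$ is NIP exactly when it is monadically stable.
\end{theorem}

\begin{proof}
Monadic stability implies NIP. Suppose $\Th(\CC)$ is NIP but not monadically stable, and take an atomic $\alpha(\bar x;\bar y)$, without dummy variables, as in $(*)$. It is not an equality, so it is given by a relation symbol $R$. For each $n$, some member of $\CC$ contains tuples with $\alpha(\bar a_i;\bar b_j)\iff i<j$, for $i,j\in[2n]$. The $\bar a_i$ are pairwise distinct, as are the $\bar b_j$. So the instances with $i\le n<j$ correspond to $n^2$ distinct tuples of $R$. By deleting some of them, we can make $\alpha$ encode any $E\subseteq[n]^2$ in a member of $\CC$. This contradicts NIP, by Lemma \ref{l:age}.
\end{proof}

This completes the proof of Theorem \ref{t:main}.

\section{Pre-coding and existentially closed models}\label{s:pre}

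We now translate Theorem \ref{t:grids} into the terms of \cite{BL}.

\begin{definition}
A theory \emph{admits pre-coding} by a formula $\phi(\bar x,\bar y,z)$, possibly with parameters, if some model contains a sequence $(\bar d_i:i\in\mathbb Q)$, indiscernible over those parameters, and elements $c_{st}$ for $s<t$, such that $\phi(\bar d_s,\bar d_t,c_{st})$ holds, while $\phi(\bar d_u,\bar d_t,c_{st})$ and $\phi(\bar d_s,\bar d_v,c_{st})$ fail for all $u<s$ and $v>t$.

A universal theory $T$ has the \emph{$e$-f.s.\ dichotomy} if the following holds whenever $N$ is an existentially closed model of $T$ and $M\subseteq N$ is existentially closed in $N$. If $(A,B)$ is $\exists$-independent over $M$ and $c\in N$, then so is $(Ac,B)$ or $(A,Bc)$.
\end{definition}

It makes no difference whether $A$ and $B$ are required to be finite here. We use two standard facts, for which see \cite[Chapter 8]{Hodges} and \cite[Proposition 1.6]{Cas}.

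\begin{fact}\label{f:ec}
Each model of a universal theory $T$ embeds in an existentially closed one. A model is existentially closed if and only if every tuple that fails an existential formula $\phi$ satisfies an existential formula implying $\neg\phi$ modulo $T$.
\end{fact}

\begin{fact}\label{f:ER}
In a language with $\kappa$ formulas, let a structure contain a sequence of $\beth_{(2^\kappa)^+}$ tuples of the same finite length. Then an elementary extension contains an indiscernible sequence, of any prescribed infinite order type, in which each finite subsequence has the type of a subsequence of the original one.
\end{fact}

\begin{theorem}\label{t:pre}
For any theory $T$, conditions {\rm(1)} and {\rm(2)} below are equivalent. If $T$ is universal, they are also equivalent to {\rm(3)}.
\begin{enumerate}
\item $T$ is monadically NIP.
\item $T$ does not admit pre-coding by an existential formula.
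\item $T$ has the $e$-f.s.\ dichotomy.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Leftrightarrow(2)$ Pre-coding with parameters $\bar p$ gives the grid with tuples $\bar a_i=\bar d_{-i}\bar p$ and $\bar b_j=\bar d_j$ and elements $c_{-i,j}$, for $i,j\ge1$. Conversely, given a grid for $\phi$ indexed by $[n]$, the tuples $\bar d_i=\bar a_{n+1-i}\bar b_i$ satisfy the pre-coding conditions, apart from indiscernibility, for $\phi'(\bar x\bar y,\bar x'\bar y',z):=\phi(\bar x,\bar y',z)$. So if $\phi$ has grids, Ramsey's theorem and compactness give pre-coding by $\phi'$. Now apply Theorem \ref{t:grids} and Corollary \ref{c:nogrids}.

$(1)\Rightarrow(3)$ If (3) fails in $N$, repeat the proof of Lemma \ref{l:point} there. At each stage we know a solution of \eqref{e:col} or \eqref{e:row}, including the witness $c$ in the first case. By Fact \ref{f:ec}, we can replace each occurrence of $\neg\phi$ by a stronger existential formula that still holds for this solution. The two formulas become existential, so they again have solutions in $M$. Thus $\phi$ has grids in $N$, and Corollary \ref{c:nogrids} applies.

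$(3)\Rightarrow(1)$ Suppose $T$ is not monadically NIP. We first arrange that $N$ in Proposition \ref{p:fail} is existentially closed. This is Morley's method for omitting types; the Erd\H os--Rado theorem is put to a similar use in \cite{BL}.

In that proof, take the sequence $(\bar e_i)$ long enough for Fact \ref{f:ER}. We may assume that $N_0$ is existentially closed: embed it in an existentially closed model, name the old universe by a unary predicate, and relativize $\phi$ to it. After Skolemizing, use Fact \ref{f:ER} in place of Ramsey's theorem. Then every finite tuple of the Skolem hull $N$ has the type of a tuple of $N_0$. By Fact \ref{f:ec}, $N$ is existentially closed.

By Zorn's lemma, extend $(A,B)$ to a maximal pair in $N$ that is $\exists$-independent over $M$. If (3) held, its two sides would cover $N$, and so $(A,B)$ would absorb $N$. This contradicts the choice of $(A,B)$.
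\end{proof}

\section{Growth rates}\label{s:growth}

The structures built in Lemma \ref{l:encode} are small enough that it remains only to count them.

\begin{theorem}\label{t:growth}
If $\CC$ is a hereditary class of relational structures and $\Th(\CC)$ is not monadically NIP, then there is $k$ with $f_\CC(r)\ge\lfloor r/k\rfloor!$ for all large $r$.
\end{theorem}

\begin{proof}
By Theorem \ref{t:grids}, Lemma \ref{l:encode} applies to a model of $\Th(\CC)$. In its proof, $|N_E|\le K(n+|E|)$ for an integer $K$ that depends only on $\phi$. That proof is unaffected if we add to $N_E$ any entries of tuples $\bar a_i$ with $i\notin\bigcup_sP_s$. There are infinitely many such entries, since the $\bar a_i$ are distinct. So, by Lemma \ref{l:age}, $\theta$ encodes $E$ in a member of $\CC$ of any prescribed size $r\ge K(n+|E|)$.

Let $\ell$ be the number of free variables of $\theta$, and put $d=\ell+2$ and $k=K(d+1)$. For large $r$, let $n=\lfloor r/k\rfloor$. There are $\binom nd^n\ge(n/d)^{dn}$ sets $E\subseteq[n]^2$ with exactly $d$ pairs in each row, and each is encoded in a member of $\CC$ of size $r$. A single structure of size $r$ encodes at most $r^{\ell n}\le(2kn)^{\ell n}$ sets $E$, since $E$ is determined by the tuples that encode it. Therefore, for large $r$,
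\[
f_\CC(r)\ge\Big(\frac{n^2}{d^d(2k)^\ell}\Big)^n\ge n!.\qedhere
\]
\end{proof}

\end{document}
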